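# Token sliding is PSPACE-complete at treewidth two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine et al. showed that reachability between independent sets under token sliding is decidable in linear time on trees, and that quadratically many slides always suffice there. We prove that the problem is PSPACE-complete on graphs of treewidth two, even when the treedepth is at most seven. This determines its complexity for every treewidth bound. The best previous small-width result was NP-hardness at treewidth four, and treewidth two had been conjectured to be polynomial. On the same class, shortest sequences can have length $2^{\Omega(n^{1/3})}$. We also prove that token jumping and token addition/removal are PSPACE-complete on graphs of bounded treedepth.

## 1. Introduction

Place a token on each vertex of an independent set of a graph. A *slide* moves one token along an edge so that the occupied set remains independent. **Token Sliding** asks whether one given independent set can be transformed into another by slides. In **Token Jumping**, a token may move to any vertex that keeps the set independent. In **Token Addition/Removal**, one token is added or removed at a time, and the set must remain independent and of size at least a given threshold.

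### Previous results

Hearn and Demaine [9] proved that Token Sliding is PSPACE-complete. Demaine et al. [5] solved it in linear time on trees, and showed that every yes-instance on an $n$-vertex tree has a solution with $O(n^2)$ slides. Polynomial algorithms are also known for interval graphs [2] and block graphs [7], among other classes.

Wrochna [12] proved that all three problems are PSPACE-complete on graphs of bandwidth, and hence treewidth, at most some unspecified constant. Van der Zanden [11] extended this to planar subcubic graphs of bounded bandwidth.

This left the question of how far beyond trees tractability extends. The best result so far is due to Abbas, Hamieh, Mouawad and Slim [1], who proved that sliding and jumping are NP-hard at treewidth four. Bousquet and others conjectured that both problems are polynomial at treewidth two; see the introduction of [1].

For treedepth, Wrochna [12] showed that homomorphism reconfiguration becomes tractable. Gima, Ito, Kobayashi and Otachi [8] showed that token jumping for MSO-definable properties is fixed-parameter tractable in treedepth plus the number of tokens. They also showed that this general MSO problem is PSPACE-complete on forests of depth three. To my knowledge, no hardness result at bounded treedepth was known for independent sets under any of the three rules.

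### New results

**Theorem 1.** *Token Sliding is PSPACE-complete on graphs of treewidth at most 2 and treedepth at most 7.*

These graphs are series-parallel (that is, $K_4$-minor-free), hence planar, and have pathwidth at most 6. Together with [5], applied to each component of a forest, Theorem 1 gives a complete dichotomy:

> On graphs of treewidth at most $w$, Token Sliding is solvable in linear time if $w\le 1$, and is PSPACE-complete if $w\ge 2$.

In particular, the treewidth-two conjecture is false for sliding unless P = PSPACE. The quadratic length bound for trees also fails at width two, unconditionally.

**Theorem 2.** *For infinitely many $n$ there is a yes-instance of Token Sliding on an $n$-vertex graph of treewidth at most 2 and treedepth at most 7 that requires $2^{\Omega(n^{1/3})}$ slides.*

A further reduction settles bounded treedepth for the other two rules. The constant is not optimized.

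**Theorem 3.** *Token Jumping and Token Addition/Removal are PSPACE-complete on graphs of treedepth at most 439.*

### The idea

The reductions in [1, 12] use maximum independent sets, in which tokens stay inside small gadgets. Our tokens travel through the whole graph. A separator of size two has few occupancy patterns, but the *numbers* of tokens passing through its two vertices can carry much more information.

We use two reservoirs with $x$ and $N-x$ vacant places. The number $x$ is the control state of a machine. Each memory bit is a gadget between the two reservoirs, and all these gadgets are connected in parallel. Crossing a gadget flips its bit and changes $x$ from one end of a prescribed interval to the other. One bit must serve several intervals without confusing them. The key step, Lemma 6, shows that it can do so when its intervals are nested.

The machines are a version of the toggle systems of Demaine, Grosof, Lynch and Rudoy [6]. Unary numbers have been used to obtain PSPACE-hardness of other reconfiguration problems, for example in [3]. The clause selectors in Section 6 follow the textbook reduction from satisfiability to independent set.

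### Conventions

The *treedepth* $\operatorname{td}(G)$ is the least height, counted in vertices, of a rooted forest on $V(G)$ in which every edge of $G$ joins an ancestor to a descendant. Such a forest is an *elimination forest*.

All three problems belong to PSPACE by Savitch's theorem, so only hardness needs proof.

All our systems have reversible steps. A map $\varphi$ from the states of one system to the states of another is *faithful* if, for all states $a,b$:

- if $b$ is reachable from $a$, then $\varphi(b)$ is reachable from $\varphi(a)$;
- if $\varphi(b)$ is reachable from $\varphi(a)$ in $k$ steps, then $b$ is reachable from $a$ in at most $k$ steps.

Compositions of faithful maps are faithful.

## 2. Toggle machines

A *toggle machine* has a finite set of *locations*, a finite set of *bits*, and a set of *transitions* $(a,b,g)$, where $a,b$ are locations and $g$ is a bit. Some bits may be declared *loose*. A state is a pair $(x,\beta)$, where $x$ is a location and $\beta$ assigns 0 or 1 to every bit. Write $\beta^g$ for $\beta$ with bit $g$ flipped. The steps are:

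- $(a,\beta)\leftrightarrow(b,\beta^g)$, when $(a,b,g)$ is a transition and $\beta_g=0$;
- $(x,\beta)\leftrightarrow(x,\beta^g)$, when $g$ is loose.

Write $g^+$ for the operation that requires $g=0$ and sets it to 1, and $g^-$ for the inverse operation. A nonempty word of operations can be installed as a *route* from a location $a$ to a location $b$, possibly with $a=b$. To do so, use one transition for each operation and put a new location between consecutive operations.

A backward step on a route exactly undoes the corresponding forward step. Suppose there are no loose bits. Then a walk that enters a route and continues until it next reaches an end has one of three net effects: nothing, the whole word, or the inverse of the whole word.

**Lemma 4.** *Reachability in toggle machines without loose bits is PSPACE-hard.*

*Proof.* We reduce from Token Sliding on an arbitrary graph $H$ [9]. Take one bit for each vertex and one home location. For each edge $uv$, with an arbitrarily chosen orientation, let $w_1,\dots,w_k$ be the vertices of $(N(u)\cup N(v))\setminus\{u,v\}$. Install a route from home to home with the word

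$$u^-\;w_1^+w_1^-\cdots w_k^+w_k^-\;v^+ .$$

Suppose the bits describe an independent set. The word is executable exactly when a token can slide from $u$ to $v$, and its effect is that slide. Its inverse likewise performs the slide from $v$ to $u$. So reachability between home states describing independent sets is exactly reachability by slides in $H$. ∎

A machine is *nested* if:

1. its locations are $0,1,\dots,N$;
2. each transition has the form $(r,l,g)$ with $l<r$, in which case we call $[l,r]$ an *interval of $g$*;
3. any two distinct intervals of the same bit are strictly nested, meaning that they can be named $[l,r]$ and $[l',r']$ with $l<l'<r'<r$.

Thus moving from $r$ to $l$ changes $g$ from 0 to 1. Intervals of different bits may overlap arbitrarily.

**Lemma 5.** *A machine without loose bits, with $q$ locations and $m\ge1$ transitions, maps faithfully into a nested machine with $N=q+2m-1$, with $3m$ intervals, and with $2m$ additional bits. The construction takes polynomial time.*

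*Proof.* Number the old locations $0,\dots,q-1$, and let the transitions be $(a_i,b_i,g_i)$ for $1\le i\le m$. Put

$$l_i=q-1+i,\qquad r_i=q+2m-i.$$

Replace transition $i$ by the interval $[l_i,r_i]$ of $g_i$. Add two new loose bits, one with the single interval $[a_i,r_i]$ and one with the single interval $[b_i,l_i]$. The resulting machine is nested. Map each old state to the same state with all new bits 0.

The interval of a loose bit can always be crossed in either direction, flipping the bit before and after as needed. So old transition $i$ is simulated by visiting $a_i,r_i,l_i,b_i$.

Conversely, identify $r_i$ with $a_i$ and $l_i$ with $b_i$, and forget the new bits. Each new step then becomes an old step or leaves the state unchanged. ∎

## 3. Threshold networks

A *threshold network* is a loopless multigraph. Its vertices are called *hubs* and its edges are called *gates*. A gate $\gamma$ between $u$ and $v$ has two nonnegative integer thresholds, $\theta(\gamma,u)$ and $\theta(\gamma,v)$.

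A state is a *distribution* $f$, which places a nonnegative number $f(u)$ of units on each hub $u$. A *move* transfers one unit across a gate, provided that the units that do not move meet both thresholds. Formally, the moves through $\gamma$ are

$$h+\mathbf 1_u\;\longleftrightarrow\;h+\mathbf 1_v$$

for distributions $h$ with $h(u)\ge\theta(\gamma,u)$ and $h(v)\ge\theta(\gamma,v)$.

### The network of a nested machine

Take two hubs $s,t$, and two further hubs $y_g,z_g$ for each bit $g$. Add the following gates, with thresholds listed in the same order as the hubs.

- **Left gates.** For each interval $[l,r]$ of $g$, join $s$ to $y_g$ by a gate with thresholds $(p,q)$ for every pair of integers with $p+q=r$, $p\ge l$ and $q\ge1$.
- **Right gates.** For each interval $[l,r]$ of $g$, join $t$ to $z_g$ by a gate with thresholds $(p,q)$ for every pair of integers with $p+q=N-l$, $p\ge N-r$ and $q\ge1$.
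- **Middle gates.** Join $y_g$ to $z_g$ by two gates, with thresholds $(1,0)$ and $(0,1)$. If $g$ is loose, add a third with thresholds $(0,0)$.

Apart from parallel edges, the network is the union of the paths $s,y_g,z_g,t$.

Both before and after a move through a left gate of the interval $[l,r]$ of $g$, the distribution satisfies

$$f(s)\ge l,\qquad f(y_g)\ge1,\qquad f(s)+f(y_g)\ge r+1. \tag{L}$$

Both before and after a move through a right gate of that interval, it satisfies

$$f(t)\ge N-r,\qquad f(z_g)\ge1,\qquad f(t)+f(z_g)\ge N-l+1. \tag{R}$$

The *encoding* of a machine state $(x,\beta)$ is the distribution

$$f(s)=x,\qquad f(t)=N-x,\qquad f(y_g)=1-\beta_g,\qquad f(z_g)=\beta_g .$$

**Lemma 6.** *This encoding is faithful.*

*Proof.*

**Simulating a machine step.** A loose bit is flipped using its $(0,0)$ gate. For an interval $[l,r]$ of a bit $g$, put $d=r-l\ge 1$. Change the values on $(s,y_g,z_g,t)$, one unit at a time, as follows:

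$$(r,1,0,N-r)\leadsto(l,d+1,0,N-r)\leadsto(l,0,d+1,N-r)\leadsto(l,0,1,N-l).$$

The first phase uses the left gates with $p=r-1,\dots,l$. In each move of the second phase, $d\ge1$ other units lie on $y_g$ and $z_g$, so a middle gate is available. The third phase uses the right gates with $p=N-r,\dots,N-l-1$. Reversing these moves simulates the reverse step.

**An invariant.** An arbitrary sequence of moves may leave many such transfers unfinished at once. To account for them, define the *load* of a bit by

$$\lambda_f(g)=f(y_g)+f(z_g)-1 .$$

Say that $f$ *represents* $(x,\beta)$ if the following three conditions hold.

**(I1)** Every load is nonnegative. If $\lambda_f(g)=0$, then the single unit on $\{y_g,z_g\}$ lies on $y_g$ when $\beta_g=0$, and on $z_g$ when $\beta_g=1$.

**(I2)** The bits with positive load and value 0 can be arranged in a *left list* $g_1,\dots,g_k$ with the following properties. Put $x_0=x$ and $x_j=x_{j-1}-\lambda_f(g_j)$. Then $x_k=f(s)$, and each $g_j$ has an interval $[l,r]$ with
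$$r\le x_{j-1}\quad\text{and}\quad l\le x_j .$$

**(I3)** The bits with positive load and value 1 can be arranged in a *right list* $g'_1,\dots,g'_{k'}$ with the following properties. Put $x'_0=x$ and $x'_j=x'_{j-1}+\lambda_f(g'_j)$. Then $x'_{k'}=N-f(t)$, and each $g'_j$ has an interval $[l,r]$ with
$$l\ge x'_{j-1}\quad\text{and}\quad r\ge x'_j .$$

The lists may be empty. In an encoding all loads are zero, so an encoding represents the state it encodes and no other. It therefore suffices to prove the following.

**Claim.** *If $f$ represents $(x,\beta)$ and $f\to f'$ is a move, then $f'$ represents either $(x,\beta)$ or a state one machine step away.*

There is a mirror symmetry. It exchanges $s$ with $t$ and $y_g$ with $z_g$, replaces $x$ by $N-x$ and $[l,r]$ by $[N-r,N-l]$, and complements all bits. It takes nested machines to nested machines, exchanges left and right gates, and exchanges (I2) and (I3). We may therefore assume that the move uses a gate of a bit $g$ with $\beta_g=0$.

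*Case 1: a middle gate.* The loads and the values at $s$ and $t$ do not change. If $\lambda_f(g)>0$, then $f'$ still represents $(x,\beta)$. If $\lambda_f(g)=0$, the moving unit is the only one on $\{y_g,z_g\}$, so the gate has thresholds $(0,0)$. Then $g$ is loose, and $f'$ represents $(x,\beta^g)$.

*Case 2: a left gate of an interval $[l,r]$.* We show that $f'$ represents $(x,\beta)$. By (L), $f'(y_g)\ge1$, which gives (I1). Condition (I3) is unaffected.

For (I2), delete $g$ from the left list if it is present. The two numbers $x_{j-1},x_j$ associated with any other entry can only increase, so that entry's inequalities remain true. The last number of the resulting sequence is

$$f(s)+\lambda_f(g)=f'(s)+\lambda_{f'}(g).$$

If $\lambda_{f'}(g)=0$, we are done. Otherwise append $g$ to the list. Its two numbers are $f'(s)+\lambda_{f'}(g)$ and $f'(s)$. By (L), these are at least $r$ and $l$ respectively.

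*Case 3: a right gate of an interval $[l',r']$.* By (R), $f(z_g)\ge1$. Since $\beta_g=0$, condition (I1) gives $\lambda_f(g)>0$. So $g=g_j$ for some entry of the left list. Let $[l,r]$ be its interval from (I2).

By (I3), $x\le N-f(t)$. By (R), $N-f(t)\le r'$ and $N-f(t)-\lambda_f(g)\le l'$. Hence

$$r\;\le\;x_{j-1}\;\le\;x\;\le\;N-f(t)\;\le\;r', \tag{1}$$

$$l\;\le\;x_j\;=\;x_{j-1}-\lambda_f(g)\;\le\;N-f(t)-\lambda_f(g)\;\le\;l'. \tag{2}$$

Two distinct strictly nested intervals cannot satisfy both $r\le r'$ and $l\le l'$. So $[l,r]=[l',r']$, and equality holds throughout (1) and (2). This has three consequences:

- $x_{j-1}=x$, so $j=1$, because all listed loads are positive;
- $x=N-f(t)$, so the right list is empty;
- $x=r$, $x_1=l$ and $\lambda_f(g)=r-l$.

The machine can therefore step from $(x,\beta)=(r,\beta)$ to $(l,\beta^g)$. Moreover, $f$ also represents $(l,\beta^g)$. Indeed, (I1) is unaffected because $g$ has positive load. For the left list take $g_2,\dots,g_k$, starting from $x_1=l$. For the right list take $g$ alone, with $x'_0=l$, $x'_1=r$ and the interval $[l,r]$.

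With respect to this new representation, the move $f\to f'$ uses a right gate of a bit with value 1. This is the mirror image of Case 2. Thus $f'$ represents $(l,\beta^g)$, which proves the claim and the lemma. ∎

## 4. Realizing a network by sliding tokens

Fix a threshold network and a total number $M\ge1$ of units. We build a graph $G$ in which units correspond to vacancies.

A *slot* is a pair of adjacent vertices, called its *inner* and *outer* vertex. A slot holds at most one token. The graph is built from pairwise disjoint slots as follows.

1. Give each hub $u$ a set of $M$ slots. Call one of them *central*, and call its inner vertex $o_u$ the *centre* of $u$.
2. For each gate $\gamma$ incident with $u$, give $u$ a further set $S(\gamma,u)$ of $\theta(\gamma,u)+1$ slots.
3. Join $o_u$ to the inner vertex of every other slot of $u$.
4. For each gate $\gamma$ between $u$ and $v$, add a *gate vertex* $c_\gamma$. Join it to both vertices of every slot in $S(\gamma,u)\cup S(\gamma,v)$.

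Let $n_u\ge M$ be the number of slots of $u$. Call a set of outer vertices *standard*. Every standard set is independent. Its *distribution* assigns to each hub its number of empty slots. For each distribution $f$ with total $M$, fix a standard set $I_f$ with that distribution, for instance by leaving the first $f(u)$ slots of each hub $u$ empty.

**Lemma 7.** *The map $f\mapsto I_f$ is faithful.*

*Proof.*

**Simulating a move.** Suppose that, in a standard set, the central slot of $u$ is empty and another slot of $u$ is occupied. That token can slide to its own inner vertex, then to $o_u$, and then to the central outer vertex. These slides are reversible. So we can exchange the contents of the central slot and any other slot of the hub. Such exchanges generate all permutations of the hub's slots. Hence any two standard sets with the same distribution are reachable from each other.

Now consider a move $h+\mathbf 1_u\to h+\mathbf 1_v$ through $\gamma$. Hub $u$ has at least $\theta(\gamma,u)+1$ empty slots, so we can arrange that all of $S(\gamma,u)$ is empty. Hub $v$ has $h(v)\ge\theta(\gamma,v)$ empty slots. It also has an occupied slot, since $h(v)<M\le n_v$. So we can arrange that exactly one slot of $S(\gamma,v)$ is occupied.

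The token in that slot is now the only token adjacent to $c_\gamma$. Slide it to $c_\gamma$, and then to an outer vertex in $S(\gamma,u)$. The result is a standard set with distribution $h+\mathbf 1_v$.

**Projecting a sequence of slides.** Follow any sequence of slides starting at $I_f$. Assign a token in a slot to the hub of that slot. Assign a token on a gate vertex to the hub from which it entered. This is well defined because gate vertices are pairwise nonadjacent. Put

$$F(u)=n_u-\#\{\text{tokens assigned to }u\}.$$

At a standard set, $F$ is the distribution of that set.

Let $\Gamma_u$ be the set of gates at $u$ whose gate vertices are occupied. For each $\gamma\in\Gamma_u$, all $\theta(\gamma,u)+1$ slots of $S(\gamma,u)$ are empty. These sets of slots are disjoint. Therefore

$$F(u)\;\ge\;\sum_{\gamma\in\Gamma_u}\theta(\gamma,u)\;+\;\#\{\gamma\in\Gamma_u:\text{the token on }c_\gamma\text{ is not assigned to }u\}. \tag{3}$$

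In particular, $F$ is nonnegative.

The function $F$ changes only when a token on some $c_\gamma$, assigned to one end $v$ of $\gamma$, slides into the other end $u$. It then becomes $F-\mathbf 1_u+\mathbf 1_v$. Just before that slide, (3) gives

$$F(u)\ge\theta(\gamma,u)+1,\qquad F(v)\ge\theta(\gamma,v).$$

So the change is a legal move through $\gamma$. Each slide thus causes at most one network move. ∎

**Lemma 8.** *For the network of a nested machine, $G$ has treewidth at most 2 and treedepth at most 7.*

*Proof.* To *eliminate* a vertex, make its neighbours pairwise adjacent and delete it. A graph has treewidth at most 2 if all its vertices can be eliminated in an order in which each has at most two neighbours at its turn. Use the following order.

1. All outer vertices. Each has as neighbours its inner vertex and at most one gate vertex, and these are already adjacent.
2. All inner vertices other than centres. Each now has one centre and at most one gate vertex as neighbours.
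3. All gate vertices. Each now has two centres as neighbours.
4. For each bit $g$, first $o_{y_g}$, whose neighbours lie in $\{o_s,o_{z_g}\}$, and then $o_{z_g}$, whose neighbours lie in $\{o_s,o_t\}$.
5. Finally, $o_s$ and $o_t$.

For treedepth, delete $o_s$ and $o_t$ from $G$. Each remaining component contains the centres $o_{y_g},o_{z_g}$ of at most one bit. After these are deleted, each component contains at most one gate vertex. After that is deleted, each component has at most two vertices. Hence $\operatorname{td}(G)\le2+2+1+2=7$. ∎

## 5. Proofs of Theorems 1 and 2

Start with a toggle machine without loose bits that has $K$ locations, bits and transitions in total. Apply Lemmas 5, 6 and 7.

The nested machine has $N=O(K)$, and $O(K)$ bits and intervals. Its network has $O(K)$ hubs and $O(K^2)$ gates, and every threshold is at most $N$. Every encoding has the same total $M=O(K)$, namely $N$ plus the number of bits. So $G$ has $O(K^3)$ vertices and can be built in polynomial time.

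We obtain a faithful, polynomial-time map from the machine into Token Sliding on $G$. By Lemma 8, $G$ has treewidth at most 2 and treedepth at most 7.

**Proof of Theorem 1.** Apply this construction to the machines of Lemma 4. ∎

**Proof of Theorem 2.** We apply the construction to the classical Chinese rings puzzle. For $k\ge2$, take bits $g_1,\dots,g_k$ and main locations $a_1,\dots,a_{k-1}$. Install these routes:

- from $a_1$ to itself, the word $g_1^+$;
- for $1\le i\le k-2$, from $a_i$ to $a_{i+1}$, the word $g_i^+g_i^-$;
- for $1\le i\le k-1$, from $a_i$ to itself, the word $g_i^-g_i^+g_{i+1}^+$.

In any walk starting at $a_1$, the bits $g_1,\dots,g_{i-1}$ are all 0 at every visit to $a_i$, by induction along the walk. So between consecutive visits to main locations, the bit vector either stays the same or changes in one of two ways: the first bit is flipped, or the bit immediately after the first 1 is flipped. Conversely, each such change can be performed by a walk from $a_1$ to $a_1$.

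The graph of these changes on $\{0,1\}^k$ is the reflected Gray code path, which runs through all $2^k$ vectors from $0\cdots00$ to $0\cdots01$. Thus $(a_1,0\cdots01)$ is reachable from $(a_1,0\cdots00)$, but only in at least $2^k-1$ steps.

The machine has size $O(k)$. By faithfulness, we obtain a yes-instance of Token Sliding with $O(k^3)$ vertices that requires at least $2^k-1$ slides. ∎

## 6. Jumping and addition/removal at bounded treedepth

Since $54\cdot7+61=439$, Theorem 3 follows from Theorem 1 and the next proposition.

**Proposition 9.** *An instance of Token Sliding on a graph $H$ can be transformed in polynomial time into equivalent instances of Token Addition/Removal and of Token Jumping on a graph $H'$ with $\operatorname{td}(H')\le54\operatorname{td}(H)+61$.*

The size threshold will act as a global lock that allows only one edge of $H$ to be used at a time.

### Weighted systems

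A *weighted system* consists of:

- finitely many variables, each with its own finite set of values;
- an integer weight $w(\xi)\ge6$ for each value $\xi$;
- a set of conflicting pairs of values of different variables;
- a threshold $T$.

An *assignment* $\alpha$ chooses one value for each variable, with no conflicts. Its *surplus* $\sigma(\alpha)$ is its total weight minus $T$. A *step* passes to another assignment by changing one variable. It is allowed when $\sigma(\alpha)$ is at least the weight of the old value. Equivalently, the new surplus must be at least the weight of the new value, so steps are reversible.

The *graph of the system* has an independent set $V_\xi$ of $w(\xi)$ vertices for each value $\xi$. The sets $V_\xi$ and $V_\eta$ are completely joined when $\xi$ and $\eta$ conflict or are distinct values of the same variable. Let $J(\alpha)$ be the union of the sets $V_\xi$ chosen by $\alpha$. It is an independent set of size $T+\sigma(\alpha)$.

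**Lemma 10.** *Suppose that $\sigma(\alpha_0)\ge0$ and that every assignment reachable from $\alpha_0$ has surplus at most 11. Then an assignment $\alpha_1$ is reachable from $\alpha_0$ if and only if $J(\alpha_1)$ is reachable from $J(\alpha_0)$ by additions and removals with threshold $T$.*

*Proof.* To simulate a step from value $\xi$ to value $\eta$, remove $V_\xi$ and then add $V_\eta$. The size never falls below $T$.

Conversely, follow a sequence of additions and removals. We maintain a reachable assignment $\alpha$ such that the current set $J$ is contained in $J(\alpha)$. An update is needed only when a vertex of $V_\eta$ is added, where $\eta$ belongs to a variable whose current value is $\xi\ne\eta$.

In that case $J$ misses $V_\xi$, so $\sigma(\alpha)\ge w(\xi)$. The set $J$ cannot miss a second chosen set entirely, since that would force $\sigma(\alpha)\ge12$. As the addition is legal, $\eta$ conflicts with none of the other chosen values. So changing $\xi$ to $\eta$ is a step, and it restores the containment.

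At the end, $J(\alpha_1)\subseteq J(\alpha)$, which implies $\alpha=\alpha_1$. ∎

### Proof of Proposition 9

**Construction.** For each vertex $v$ of $H$, take Boolean variables $P_v$ ("occupied"), $Q_v$ ("empty") and $U_v$ ("unlocked"). For each edge $e$, take Boolean variables $A_e$ and $B_e$. Their weights are:

| Variable | False | True |
|---|---|---|
| $P_v$, $Q_v$ | 10 | 10 |
| $U_v$ | 8 | 6 |
| $A_e$ | 11 | 10 |
| $B_e$ | 6 | 10 |

For each vertex $v$ and each edge $e=uv$, impose the following clauses:

- **(C1)** $\neg P_v\vee\neg Q_v$.
- **(C2)** $P_v\vee Q_v\vee U_v$.
- **(C3)** $\neg P_u\vee\neg P_v$.
- **(C4)** $\neg B_e\vee A_e$, $\;\neg B_e\vee U_u$, and $\neg B_e\vee U_v$.
- **(C5)** $\neg A_e\vee B_e\vee P_u\vee P_v$, and $\neg A_e\vee B_e\vee Q_u\vee Q_v$.

Enforce each clause by a *selector* variable with one value of weight 6 for each literal. That value conflicts with the Boolean value that makes the literal false.

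For an independent set $I$ of $H$, define $\alpha_I$ as follows. Make $P_v$ true exactly when $v\in I$, make $Q_v$ true exactly when $v\notin I$, and make all other Boolean variables false. Let each selector choose any true literal. All the $\alpha_I$ have the same total weight. Choose $T$ so that their surplus is 11.

If $a$, $b$ and $c$ count the true variables of types $A$, $B$ and $U$ respectively, then every assignment has surplus

$$\sigma=11-a+4b-2c. \tag{4}$$

Every assignment reachable from $\alpha_I$ has surplus at least 6, because after a step the surplus is at least the new weight. So a selector can always change to any true literal.

If flipping one Boolean variable keeps all clauses satisfied, then each clause has a literal that is true both before and after the flip. The selectors can move to those literals first. We may therefore ignore the selectors and consider only Boolean flips that keep the clauses satisfied and have enough surplus.

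**Simulating a slide.** Suppose a token slides from $u$ to $v$ along $e$.

1. Set $A_e,U_u,U_v,B_e$ to true, in that order. The surplus runs through $11,10,8,6,10$, so each flip is allowed.
2. Set $P_u$ false, $Q_u$ true, $Q_v$ false and $P_v$ true, in that order. The surplus stays 10.
3. Set $B_e,U_v,U_u,A_e$ to false, in that order. The surplus runs through $10,6,8,10,11$, so each flip is allowed.

All clauses hold throughout.

**Only slides are possible.** We first show that $a\le1$ in every assignment reachable from $\alpha_I$. While $a\le1$, clauses (C4) and equation (4) leave three possibilities:

- $a=b=0$ and $\sigma=11-2c$;
- $a=1$, $b=0$ and $\sigma=10-2c$;
- $a=b=1$, $c\ge2$ and $\sigma=14-2c$.

So $\sigma\le10$ whenever $a=1$. Setting a second $A$ variable to true would need surplus 11, and is therefore impossible. This proves $a\le1$. It also proves $\sigma\le11$, so Lemma 10 applies.

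Now consider a flip of $P_v$ or $Q_v$. By (C1), both are false either just before or just after the flip. By (C2), $U_v$ is true, so $c\ge1$. The flip needs $\sigma\ge10$, which forces the third possibility with $c=2$. By (C4), $v$ is then an end of the unique edge $e$ for which $B_e$ is true.

Consider a sequence from $\alpha_I$ to $\alpha_{I'}$. The set $\{v:P_v\text{ is true}\}$ is always independent, by (C3). It changes only during maximal periods in which some $B_e$ is true, and then only at the ends of $e=uv$. Immediately before and after such a period, $A_e$ is true and $B_e$ is false. At both times, (C5) and (C1) imply that exactly one of $P_u,P_v$ is true. So the net effect of the period is either nothing or one slide along $e$.

By Lemma 10, $I'$ is reachable from $I$ by slides exactly when $J(\alpha_{I'})$ is reachable from $J(\alpha_I)$ by additions and removals with threshold $T$. Let $H'$ be the graph of the system.

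**Jumping.** Kamiński, Medvedev and Milanič [10] proved that two independent sets of size $k$ are connected by jumps if and only if they are connected by additions and removals through independent sets of size at least $k-1$. Delete any ten vertices from each of $J(\alpha_I)$ and $J(\alpha_{I'})$. These deletions are legal with threshold $T$, so they do not affect reachability. The resulting sets have size $T+1$ and form an equivalent instance of Token Jumping.

**Treedepth.** The variables $P_v,Q_v,U_v$ contribute a block of $20+20+14=54$ vertices of $H'$. In an optimal elimination forest of $H$, replace each vertex $v$ by a chain formed from its block.

After all blocks are deleted from $H'$, every remaining component is of one of two kinds:

- a single selector, which has at most 24 vertices;
- the 37 vertices of some pair $A_e,B_e$, together with the selectors of (C4) and (C5) for $e$.

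There are no edges between different selectors, so each component has treedepth at most $37+24=61$. Its neighbours lie in the block of one vertex of $H$ or in the blocks of two adjacent vertices. Those blocks lie on one root-to-leaf path, so the component can be attached below the lower block. Hence $\operatorname{td}(H')\le54\operatorname{td}(H)+61$. ∎

## 7. What remains open

Theorem 1 completes the classification of Token Sliding by treewidth. For Token Jumping, Theorem 3 settles bounded treedepth but does not lower the treewidth bound of four in [1], so widths two and three remain open. The graphs in Theorem 1 have unbounded degree and large $K_{2,m}$ minors. The proof therefore does not decide Token Sliding on outerplanar graphs, or on series-parallel graphs of bounded degree. See [4] for further questions about the parameterized complexity of these problems.

## References

1. H. Abbas, H. Hamieh, A. E. Mouawad, A. Slim. Independent set reconfiguration is hard at treewidth four. arXiv:2611.20205, 2026.
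2. M. Bonamy, N. Bousquet. Token sliding on chordal graphs. *WG 2017*.
3. J. Cardinal, E. D. Demaine, D. Eppstein, R. A. Hearn, A. Winslow. Reconfiguration of satisfying assignments and subset sums: easy to find, hard to connect. *Theoretical Computer Science* 806, 2020.
4. N. Bousquet, A. E. Mouawad, N. Nishimura, S. Siebertz. A survey on the parameterized complexity of the independent set and (connected) dominating set reconfiguration problems. arXiv:2204.10526, 2022.
5. E. D. Demaine, M. L. Demaine, E. Fox-Epstein, D. A. Hoang, T. Ito, H. Ono, Y. Otachi, R. Uehara, T. Yamada. Linear-time algorithm for sliding tokens on trees. *Theoretical Computer Science* 600, 2015. arXiv:1406.6576.
6. E. D. Demaine, I. Grosof, J. Lynch, M. Rudoy. Computational complexity of motion planning of a robot through simple gadgets. *FUN 2018*.
7. M. C. Francis, V. Prabhakaran. Token sliding independent set reconfiguration on block graphs. arXiv:2410.07060, 2024.
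8. T. Gima, T. Ito, Y. Kobayashi, Y. Otachi. Algorithmic meta-theorems for combinatorial reconfiguration revisited. arXiv:2207.01024, 2022.
9. R. A. Hearn, E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoretical Computer Science* 343, 72–96, 2005.
10. M. Kamiński, P. Medvedev, M. Milanič. Complexity of independent set reconfigurability problems. *Theoretical Computer Science* 439, 9–15, 2012.
11. T. C. van der Zanden. Parameterized complexity of graph constraint logic. *IPEC 2015*.
12. M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *Journal of Computer and System Sciences* 93, 2018. arXiv:1405.0847.
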